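\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Stochastic Camassa-Holm equation with convection type noise:
an elementary proof of local existence and uniqueness%
\footnote{\textbf{Mathematics Subject Classification (2020).} Primary 60H15;
Secondary 35R60, 35Q35. \textbf{Keywords.} Stochastic Camassa-Holm equation,
transport noise, characteristics, Doss-Sussmann substitution, Picard's method.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
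\maketitle

\begin{abstract}
We give a short proof of the theorem of Albeverio, Brze\'zniak and Daletskii
that the Camassa-Holm equation with convection type noise has a unique local
strong solution in $H^2$. We apply the Doss-Sussmann substitution to the
characteristics, where the noise is a vector field in the plane, and solve the
resulting equation by one contraction in the supremum norm. No semigroup theory
or commutator estimates are needed. The proof asks for one derivative less of
the convecting field, and shows that the solution depends Lipschitz
continuously on the driving path in the supremum norm.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{FF}, \cite{CaHo} is an integrable model of
shallow water waves, whose smooth solutions may break in finite time \cite{CE}.
In terms of the velocity $u$ and the momentum density $y=u-u_{xx}$ it reads
$y_t+uy_x+2u_xy=0$. Starting from the variational principle of \cite{Holm},
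D.~Crisan and D.~Holm \cite{CrHo} added a random convection to it. With one
Wiener process $w$, this leads to the equation
\begin{equation}
dy+(uy_x+2u_xy)\,dt+(\xi y_x+\eta y)\circ dw=0,\qquad t>0,\ x\in\R,
\label{SCH}
\end{equation}
where $\xi$ and $\eta$ are given functions of $x$ ($\eta=2\xi'$ in \cite{CrHo}).

S.~Albeverio, Z.~Brze\'zniak and A.~Daletskii \cite[Theorem 2]{ABD} proved that,
for $\xi\in C_b^4$ and $\eta\in C_b^3$, equation (\ref{SCH}) has a unique local
strong solution in the Sobolev space $H^2=H^2(\R)$. They construct the group
generated by $\xi\partial_x+\eta$ in Sobolev spaces, conjugate the equation by
this group, and verify the hypotheses of Kato's theorem \cite{Kato} for the
resulting random PDE. The last step rests on a commutator estimate for
$(1-\partial_x^2)^{1/2}$.

Later local theories for CH type equations with transport noise \cite{ART},
\cite{TW}, \cite{APT} allow infinitely many Wiener processes, which we do not
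consider. They proceed by regularization, cancellation estimates in high order
Sobolev norms and a passage to the limit, followed by a separate argument for
continuity in time. Global weak solutions are constructed in \cite{GHKP}.

In this paper, we obtain the theorem of \cite{ABD} from the contraction
principle. The unknowns are the position $X$ of a particle and the exponent $L$
by which its momentum has been damped. In these variables the noise is the vector
field $(\xi,\eta)$ in $\R^2$, so an ordinary flow removes it. Since $u$ is two
derivatives smoother than $y$, the remaining drift is bounded in $W^{2,\infty}$
and Lipschitz in the supremum norm. Picard's method then gives a solution that is
automatically continuous in $W^{2,\infty}$, and this is exactly what is needed to
transport $y(0)$ continuously in $H^2$. Uniqueness is an $L^2$ estimate.

The ingredients have a long history. The substitution is that of H.~Doss
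\cite{Doss} and H.~Sussmann \cite{Sus}; it was applied to (\ref{SCH}), at the
level of operators, in \cite{ABD}. For stochastic characteristics see \cite{Kun}.
The transport of $y$ along characteristics of the deterministic CH equation is
used in \cite{Con}, and that equation is solved as a Lagrangian ODE in
\cite{Mis}, \cite{LP} and \cite{LPS}. Closest in method are two works on
stochastic Euler equations: \cite{BFM}, which solves a nonlinear equation for the
flow, and \cite{FL}, which factors out the flow of the noise and uses a pathwise
fixed point. Contracting in a weak norm on a ball of a strong norm is a classical
device, used also in \cite{Kato}. The cancellation in the uniqueness proof is
standard for transport noise, see \cite{CFH}, \cite{ART}. Our contribution is a
choice of variables and norms in which the estimates needed for existence reduce
to the chain rule.

Section \ref{sec-eq} states the theorem and sets up the equation for the
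characteristics. In Section \ref{sec-picard} we solve this equation and prove the
theorem. Section \ref{sec-aux}, which does not depend on the preceding results,
proves two standard facts about flows and the It\^o formula.

\section{Stochastic Camassa-Holm equation\label{sec-eq}}

\subsection{Formulation of the main result}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar
product of $L^2=L^2(\R)$, and
\begin{equation*}
|f|_k:=\max_{0\le j\le k}\|f^{(j)}\|_{L^\infty}
\end{equation*}
for the $W^{k,\infty}$ norm of a scalar, vector or matrix function on $\R$. The
space $C_b^k$ consists of the $C^k$ functions with $|f|_k<\infty$. Recall that
$H^2\subset C_b^1$. Throughout, $\xi,\eta\in C_b^3$ and $y_0\in H^2$ are fixed,
and $C$ denotes constants depending only on $|\xi|_3$, $|\eta|_3$ and $|y_0|_1$.

Let $K=(1-\partial_x^2)^{-1}$ be the convolution with $\frac12e^{-|x|}$. This
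kernel and its derivative belong to $L^1\cap L^2$, and $(Kf)''=Kf-f$. Hence
\begin{equation}
|Kf|_1\le C\|f\|,\qquad |Kf|_1\le C|f|_0,\qquad |Kf|_3\le C|f|_1.  \label{K}
\end{equation}
Set
\begin{equation*}
A(v)f:=(Kv)f'+2(Kv)'f,\qquad F(v):=A(v)v,\qquad Df:=\xi f'+\eta f.
\end{equation*}
By (\ref{K}),
\begin{equation}
\|A(v)f\|\le C\|v\|\,\|f\|_{H^1},  \label{A}
\end{equation}
so $F$, like $D$ and $D^2$, is a continuous map $H^2\to L^2$. Equation
(\ref{SCH}) becomes
\begin{equation}
dy+F(y)\,dt+Dy\circ dw=0,\qquad y(0)=y_0.  \label{SPDE}
\end{equation}
Here $w$ is a real Wiener process on
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$, all of whose paths are
continuous and start at $0$.

\begin{definition}
Let $\theta$ be a finite stopping time. An adapted continuous $H^2$-valued
process $y(t)$, $t\in[0,\theta]$, is called a strong solution of (\ref{SPDE}) if,
for each $t\ge0$, almost surely in $L^2$,
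\begin{equation}
y(t\wedge\theta)=y_0+\int_0^{t\wedge\theta}\Big(\frac12D^2y-F(y)\Big)dr
-\int_0^{t\wedge\theta}Dy\,dw.  \label{Ito-form}
\end{equation}
\end{definition}

\begin{theorem}
\label{main}Let $\xi,\eta\in C_b^3$ and $y_0\in H^2$. Then (\ref{SPDE}) has a
strong solution on $[0,\theta]$ for some stopping time $\theta>0$. For every
finite stopping time $\theta$, any two strong solutions on $[0,\theta]$ are
indistinguishable.
\end{theorem}

\begin{remark}
In \cite[Definition 1]{ABD} the integrals of $F(y)$ and $Dy$ are printed with
plus signs. Since $F(-y)=F(y)$, replacing $(y,y_0,D)$ by $(-y,-y_0,-D)$ turns
that identity into (\ref{Ito-form}). Thus Theorem \ref{main} covers both
conventions.
\end{remark}

\subsection{Reduction to a random ODE}

We work with curves $Z=(X,L):\R\to\R^2$ close to $Z_0(a):=(a,0)$, namely with the
elements of
\begin{equation*}
\mathcal B:=\{Z:\ |Z-Z_0|_2\le1/2\}.
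\end{equation*}
For $Z\in\mathcal B$ we have $1/2\le X'\le3/2$, so $X$ is a $C^1$ diffeomorphism
of $\R$. Define
\begin{equation}
Y[Z]:=(y_0e^{-L})\circ X^{-1},\qquad
W[Z]:=(u,2u')\circ X,\quad\text{where }u=KY[Z].  \label{YW}
\end{equation}
Let $\Phi_s$ be the flow of the vector field $V(x,l):=(\xi(x),\eta(x))$ in
$\R^2$, and let $\nabla\Phi_s$ be its Jacobi matrix. We write $\Phi_s(Z)$ for
$\Phi_s\circ Z$ and put
\begin{equation*}
G(s,Z):=(\nabla\Phi_{-s})(Z)\,W[Z].
\end{equation*}

The motivation is as follows. Formally, $y=Y[Z]$ solves (\ref{SPDE}) if $Z$
solves the characteristic system $dZ=W[Z]\,dt+V(Z)\circ dw$. The substitution
$Z=\Phi_w(\zeta)$ converts this system into the ODE
$\dot\zeta=G(w,\Phi_w(\zeta))$. In Section \ref{sec-picard} we solve this ODE and
check directly that it produces a strong solution. The estimates we need are
these.

\begin{lemma}
\label{YW-lemma}(i) For $Z,\tilde Z\in\mathcal B$,
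\begin{equation*}
|W[Z]|_2\le C,\qquad
|Y[Z]-Y[\tilde Z]|_0+|W[Z]-W[\tilde Z]|_0\le C|Z-\tilde Z|_0.
\end{equation*}
(ii) $Y$ is a continuous map from $(\mathcal B,|\cdot|_2)$ to $H^2$.
\end{lemma}

\begin{pf}
Write $y=Y[Z]$ and $u=Ky$, and similarly $\tilde y$, $\tilde u$.

(i) The chain rule gives $|y|_1\le C$, so $|u|_3\le C$ by (\ref{K}). Thus $W[Z]$
is bounded, and its derivative $((u',2u'')\circ X)X'$ is a product of bounded
Lipschitz functions. Hence $|W[Z]|_2\le C$. Next,
\begin{equation*}
(y-\tilde y)\circ\tilde X=(y\circ\tilde X-y\circ X)+y_0(e^{-L}-e^{-\tilde L}).
\end{equation*}
As $\tilde X$ is onto, $|y-\tilde y|_0\le C|Z-\tilde Z|_0$. By (\ref{K}) again,
\begin{equation*}
|W[Z]-W[\tilde Z]|_0\le C|u|_2|X-\tilde X|_0+C|u-\tilde u|_1\le C|Z-\tilde Z|_0.
\end{equation*}

(ii) The functions $e^{-L}\in W^{2,\infty}$ and $1/X'\in W^{1,\infty}$ depend
continuously on $Z$. Therefore so do
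\begin{equation*}
m_0:=y_0e^{-L}\in H^2,\qquad m_1:=m_0'/X'\in H^1,\qquad m_2:=m_1'/X'\in L^2.
\end{equation*}
By the chain rule $y^{(k)}=m_k\circ X^{-1}$. So $y\in H^2$, and
\begin{equation*}
\|y\|_{H^2}^2=\int_\R(m_0^2+m_1^2+m_2^2)X'\,da
\end{equation*}
is continuous in $Z$. If $|Z_n-Z|_2\to0$, then $Y[Z_n]$ is bounded in $H^2$ and
tends to $y$ uniformly by (i), hence weakly in $H^2$. Since the norms converge,
the convergence is strong.
\end{pf}

\begin{corollary}
\label{G-cor}There is a constant $M\ge1$ such that, for
$s,\tilde s\in[-1,1]$ and $Z,\tilde Z\in\mathcal B$,
\begin{align}
|\Phi_s(Z)-\Phi_{\tilde s}(\tilde Z)|_k
&\le M\big(|s-\tilde s|+|Z-\tilde Z|_k\big),\quad k=0,2,  \label{Phi-lip}\\
|G(s,Z)|_2&\le M,  \label{G-bound}\\
|G(s,Z)-G(\tilde s,\tilde Z)|_0
&\le M\big(|s-\tilde s|+|Z-\tilde Z|_0\big).  \label{G-lip}
\end{align}
\end{corollary}

\begin{pf}
Estimate (\ref{Phi-lip}) is part of Lemma \ref{flow} below. By that lemma and
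Lemma \ref{YW-lemma}(i), each of the two factors of $G$ is bounded in
$|\cdot|_2$ and Lipschitz in $|\cdot|_0$. The same then holds for their product.
\end{pf}

\section{Characteristics via Picard's method\label{sec-picard}}

\subsection{Solution for a fixed path}

Set $\delta:=1/(4M^2)$ and $R:=[0,\delta]\times[-\delta,\delta]$. We keep the
time $t$ and the value $s$ of the noise as separate variables. Subscripts $t$,
$s$, $x$ on $v$, $f$, $Z$, $X$, $L$ denote partial derivatives.

\begin{proposition}
\label{path}To each continuous $h:[0,\delta]\to[-\delta,\delta]$ one can assign a
continuous map $v:R\to H^2$, with $v(0,0)=y_0$, such that
$(t,s,x)\mapsto v(t,s)(x)$ is $C^1$ and
\begin{equation}
v_s=-Dv\ \text{ on }R,\qquad v_t=-F(v)\ \text{ at the points }(t,h(t)).
\label{two-eq}
\end{equation}
Moreover, the functions $y^h(t):=v(t,h(t))$ satisfy
\begin{equation}
|y^h(t)-y^{\tilde h}(t)|_0\le C\sup_{r\le t}|h(r)-\tilde h(r)|.  \label{robust}
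\end{equation}
\end{proposition}

\begin{pf}
1) \emph{The fixed point.} Let
$\mathcal B_0:=\{\zeta:|\zeta-Z_0|_2\le M\delta\}\subset\mathcal B$. If
$\zeta\in\mathcal B_0$ and $|s|\le\delta$, then (\ref{Phi-lip}) gives
$|\Phi_s(\zeta)-Z_0|_2\le M(\delta+M\delta)\le1/2$, that is,
$\Phi_s(\zeta)\in\mathcal B$.

Closed balls of $W^{2,\infty}$ are closed under uniform convergence, because an
$L^\infty$ bound on a derivative passes to distributional limits. So
$\mathcal B_0$ is complete for the distance $|\cdot|_0$, and so is the
corresponding path space $\mathcal E:=C([0,\delta],\mathcal B_0)$ with the
uniform distance. For $\zeta\in\mathcal E$ put
\begin{equation*}
(\Gamma\zeta)(t):=Z_0+\int_0^tG\big(h(r),\Phi_{h(r)}(\zeta(r))\big)\,dr.
\end{equation*}
The integrand is continuous in $|\cdot|_0$, so the integral is a uniform limit of
Riemann sums. By (\ref{G-bound}) and the closedness just noted,
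\begin{equation}
|(\Gamma\zeta)(t)-(\Gamma\zeta)(r)|_2\le M|t-r|.  \label{time-lip}
\end{equation}
In particular $\Gamma$ maps $\mathcal E$ into itself. By (\ref{Phi-lip}) and
(\ref{G-lip}) its Lipschitz constant is at most $M^2\delta=1/4$. Let $\zeta$ be
its fixed point, and define on $R$
\begin{equation*}
Z(t,s)=(X,L)(t,s):=\Phi_s(\zeta(t)),\qquad v(t,s):=Y[Z(t,s)].
\end{equation*}
Then $v(0,0)=Y[Z_0]=y_0$. By (\ref{Phi-lip}) and (\ref{time-lip}), $Z$ is
continuous in $|\cdot|_2$. By Lemma \ref{YW-lemma}(ii), $v$ is continuous in
$H^2$.

2) \emph{The equations.} The function $\zeta(t)(a)$ is $C^1$ in $(t,a)$: its
$t$-derivative is the integrand above, and its $a$-derivative is jointly
continuous by (\ref{time-lip}). Hence $Z$ is $C^1$ in $(t,s,a)$. Since
$X'\ge1/2$ and $y_0\in C^1$, the implicit function theorem shows that $v$ is
$C^1$ in $(t,s,x)$. Differentiating the identity $v\circ X=y_0e^{-L}$ in $s$ and
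in $t$, we find that, at $x=X(t,s)(a)$,
\begin{equation}
v_s+X_sv_x+L_sv=0,\qquad v_t+X_tv_x+L_tv=0.  \label{chain}
\end{equation}
By the definition of the flow, $Z_s=(\xi,\eta)\circ X$. At $s=h(t)$, the matrices
$\nabla\Phi_s(\zeta)$ and $\nabla\Phi_{-s}(Z)$ being mutually inverse,
\begin{equation*}
Z_t=\nabla\Phi_s(\zeta)\,G(s,Z)=W[Z]=\big(Kv,2(Kv)'\big)\circ X.
\end{equation*}
Inserting these two expressions into (\ref{chain}) gives (\ref{two-eq}).

3) \emph{Dependence on the path.} Let $\tilde\zeta$ correspond to $\tilde h$. Let
$d$ and $e$ be the suprema over $[0,t]$ of $|h-\tilde h|$ and
$|\zeta-\tilde\zeta|_0$. Subtracting the two fixed point equations and using
(\ref{Phi-lip}), (\ref{G-lip}), we get $e\le M^2\delta(2d+e)=d/2+e/4$. Thus
$e\le d$, and (\ref{robust}) follows from (\ref{Phi-lip}) and Lemma
\ref{YW-lemma}(i).
\end{pf}

\subsection{Proof of the main result}

\begin{pf}[Proof of Theorem \ref{main}]
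Let $D^*f=-(\xi f)'+\eta f$ be the formal adjoint of $D$.

\emph{Existence.} Define the stopping time
\begin{equation}
\theta:=\delta\wedge\inf\{t\ge0:|w(t)|\ge\delta\}>0.  \label{theta}
\end{equation}
Apply Proposition \ref{path} to each path $h=w(\cdot\wedge\theta)$ and set
$y:=y^h$. This process is continuous in $H^2$ and starts at $y_0$. Let
$\psi\in C_0^\infty(\R)$. By (\ref{robust}), $\langle y(t),\psi\rangle$ is a
continuous function of $h|_{[0,t]}$, and so is $\mathcal F_t$-measurable. The
functionals $\langle\cdot,\psi\rangle$ are dense in the dual of the separable
space $H^2$. Hence $y$ is adapted.

Put $f(t,s):=\langle v(t,s),\psi\rangle$. As $v$ is $C^1$, so is $f$. By
(\ref{two-eq}),
\begin{equation*}
f_s=-\langle Dv,\psi\rangle=-\langle v,D^*\psi\rangle,\qquad
f_{ss}=\langle Dv,D^*\psi\rangle=\langle D^2v,\psi\rangle,
\end{equation*}
so $f_{ss}$ is also continuous on $R$. At the point $(t,w(t))$, $t\le\theta$, the
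functions $f$, $f_t$, $f_s$, $f_{ss}$ take the adapted values
\begin{equation*}
\langle y(t),\psi\rangle,\quad-\langle F(y(t)),\psi\rangle,\quad
-\langle Dy(t),\psi\rangle,\quad\langle D^2y(t),\psi\rangle.
\end{equation*}
The It\^o formula for $f(t,w(t))$ (Lemma \ref{ito} below) is therefore equality
(\ref{Ito-form}) tested against $\psi$. Letting $\psi$ run through a countable
set dense in $L^2$, we obtain (\ref{Ito-form}).

\emph{Uniqueness.} Now let $\theta$ be any finite stopping time, let $y^1,y^2$ be
strong solutions on $[0,\theta]$, and put $g:=y^1-y^2$. For $N>2\|y_0\|_{H^2}$
let $\theta_N$ be the minimum of $\theta$ and the first time at which
$\|y^1\|_{H^2}+\|y^2\|_{H^2}\ge N$. We have $F(y^1)-F(y^2)=A(y^1)g+A(g)y^2$.
Moreover, $D+D^*$ is the multiplication by $\kappa:=2\eta-\xi'$, so that
\begin{equation*}
\langle D^2g,g\rangle+\|Dg\|^2=\langle\kappa Dg,g\rangle.
\end{equation*}
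Recall that an $L^2$-valued process with $dg=b\,dt+\sigma\,dw$ satisfies
$d\|g\|^2=(2\langle b,g\rangle+\|\sigma\|^2)dt+2\langle\sigma,g\rangle dw$, see
\cite[Chapter 4]{DZ}. All integrands are bounded up to time $\theta_N$, so
\begin{equation*}
\mathbb E\|g(t\wedge\theta_N)\|^2=\mathbb E\int_0^{t\wedge\theta_N}
\Big(\big\langle(\kappa D-2A(y^1))g,g\big\rangle
-2\big\langle A(g)y^2,g\big\rangle\Big)dr.
\end{equation*}
Here $\kappa D-2A(y^1)=\alpha\partial_x+\beta$ with
$|\alpha|_1+|\beta|_0\le C(1+N)$ by (\ref{K}), and
\begin{equation*}
\langle\alpha g'+\beta g,g\rangle=\int_\R(\beta-\alpha'/2)g^2\,dx.
\end{equation*}
Together with (\ref{A}), this bounds the integrand by $C(1+N)\|g\|^2$. Gronwall's
inequality gives $g(t\wedge\theta_N)=0$ a.s.\ for each $t$. The paths are
continuous in $H^2$, so $\theta_N=\theta$ for large $N$, and almost surely $g=0$
on $[0,\theta]$.
\end{pf}

\begin{remark}[Wong-Zakai approximation]
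If $h$ is piecewise $C^1$, then (\ref{two-eq}) shows that
$\partial_ty^h+F(y^h)+\dot h\,Dy^h=0$. Let $\theta$ be given by (\ref{theta}),
and let $h_n$ be polygonal interpolations of $w(\cdot\wedge\theta)$ on
$[0,\delta]$ with mesh tending to $0$. By (\ref{robust}), $y^{h_n}\to y$
uniformly on $[0,\theta]\times\R$, for every path. This is a form of the
robustness anticipated in the introduction of \cite{ABD}.
\end{remark}

\section{Auxiliary results\label{sec-aux}}

\subsection{The flow generated by the noise}

\begin{lemma}
\label{flow}For $s,\tilde s\in[-1,1]$, $Z,\tilde Z\in\mathcal B$ and $k=0,2$,
\begin{align*}
|\Phi_s(Z)-\Phi_{\tilde s}(\tilde Z)|_k
&\le C\big(|s-\tilde s|+|Z-\tilde Z|_k\big),\\
|\nabla\Phi_s(Z)-\nabla\Phi_{\tilde s}(\tilde Z)|_0
&\le C\big(|s-\tilde s|+|Z-\tilde Z|_0\big),\\
|\nabla\Phi_s(Z)|_2&\le C.
\end{align*}
\end{lemma}

\begin{pf}
The flow of a bounded $C^3$ vector field is globally defined and is $C^3$ in
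$(s,p)\in\R\times\R^2$, see \cite[Chapter V]{Har}. For $j=1,2,3$, the derivative
$\nabla^j\Phi_s$ solves a linear ODE with coefficient $\nabla V(\Phi_s)$. Its
free term is a polynomial in the derivatives of $V$ of order at most $j$ and in
$\nabla^i\Phi_s$, $1\le i<j$. By Gronwall's inequality and induction, these three
derivatives are bounded on $[-1,1]\times\R^2$. Since $\partial_s\Phi=V(\Phi)$, it
follows that $\Phi$, $\nabla\Phi$ and $\nabla^2\Phi$ are Lipschitz in $(s,p)$
there. The first two estimates now follow from
\begin{equation*}
(\Phi_s(Z))'=\nabla\Phi_s(Z)Z',\qquad
(\Phi_s(Z))''=\nabla^2\Phi_s(Z)(Z',Z')+\nabla\Phi_s(Z)Z''
\end{equation*}
and the boundedness of $Z'$ and $Z''$. The same formulae with $\nabla\Phi_s$ in
place of $\Phi_s$ give the third.
\end{pf}

\subsection{The It\^o formula for a random function}

The textbook proof of the It\^o formula applies without change to a random
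function that is differentiable in time. We recall it for completeness.

\begin{lemma}
\label{ito}Let $\theta$ be given by (\ref{theta}). Let $f$ be a random real
function on $R$ such that, for each $\omega$, the functions $f$, $f_t$, $f_s$,
$f_{ss}$ exist and are continuous on $R$. Assume that their values at
$(t\wedge\theta,w(t\wedge\theta))$ are adapted processes. Then, for each $t\ge0$,
almost surely
\begin{equation*}
f(t\wedge\theta,w(t\wedge\theta))=f(0,0)
+\int_0^{t\wedge\theta}\Big(f_t+\frac12f_{ss}\Big)dr
+\int_0^{t\wedge\theta}f_s\,dw,
\end{equation*}
the integrands being evaluated at $(r,w(r))$.
\end{lemma}

\begin{pf}
Put $t_i=(it/n)\wedge\theta$ and $w_i=w(t_i)$ for $0\le i\le n$, and let
$\Delta t_i$, $\Delta w_i$ be the forward increments. We pass from $(t_i,w_i)$ to
$(t_i,w_{i+1})$ and then to $(t_{i+1},w_{i+1})$. Taylor's formula gives
\begin{equation*}
f(t_{i+1},w_{i+1})-f(t_i,w_i)
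=f_t\,\Delta t_i+f_s\,\Delta w_i+\tfrac12f_{ss}\,(\Delta w_i)^2+\rho_i,
\end{equation*}
with the derivatives taken at $(t_i,w_i)$. By uniform continuity,
$|\rho_i|\le\varepsilon_n(\Delta t_i+(\Delta w_i)^2)$, where $\varepsilon_n\to0$
for each $\omega$. For any continuous adapted process $H$,
\begin{equation*}
\sum_iH(t_i)\Delta w_i\to\int_0^{t\wedge\theta}H\,dw,\qquad
\sum_iH(t_i)(\Delta w_i)^2\to\int_0^{t\wedge\theta}H\,dr
\end{equation*}
in probability \cite[Chapter IV]{RY}, and hence almost surely along a
subsequence. The case $H=1$ shows that $\sum_i\rho_i\to0$ along a subsequence. It
remains to sum over $i$ and pass to the limit.
\end{pf}

\end{document}
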